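# On the Jacobian minors of the invariants of a periodically graded simple Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g=\bigoplus\mathfrak g_j$ be a complex simple Lie algebra graded by $\mathbb Z/m$, and let $M$ be the span of the maximal minors of the Jacobian matrix of the basic invariants of $G_0$ on $\mathfrak g_1$. Kostant and Wallach determined the module $M$ for $m=1$. We determine it for every grading: it is multiplicity free, with one component for each Borel-stable commutative subspace of $\mathfrak g_1$ whose dimension is the rank of the grading. The proof gives a hook formula for the exact share of each component in the squared norm of the Jacobian. For $m\le2$ we also characterize $M$ by a growth condition.

## 0. Introduction

**0.1.** Fix a complex simple Lie algebra $\mathfrak g$, with adjoint group $G$, and an automorphism $\theta$ of finite order $m$. Let $\mathfrak g_j$ be the eigenspace of $\theta$ for $e^{2\pi ij/m}$. Put $\mathfrak p=\mathfrak g_1$, and let $G_0\subset G$ be the connected subgroup with Lie algebra $\mathfrak g_0$. The Killing form identifies $\mathfrak g_{-1}$ with the dual of $\mathfrak p$. We pair the exterior powers by determinants.

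A Cartan subspace $\mathfrak c\subset\mathfrak p$ is a subspace maximal among the commutative subspaces consisting of semisimple elements. Let $\ell=\dim\mathfrak c$. By Vinberg [V], the ring $J=\mathbb C[\mathfrak p]^{G_0}$ is freely generated by homogeneous elements $p_1,\dots,p_\ell$. Any algebraically independent $q_1,\dots,q_k\in J$ define a $G_0$-map
$$\Gamma:\wedge^k\mathfrak p\to\mathbb C[\mathfrak p],\qquad \Gamma(u_1\wedge\cdots\wedge u_k)=\det\partial_{u_a}q_b. \tag{0.1}$$
Thus $\Gamma(u)(x)=(u,D(x))$, where $D(x)\in\wedge^k\mathfrak g_{-1}$ is the exterior product of the gradients $\nabla q_b(x)$. When the $q_b$ are $p_1,\dots,p_\ell$, we write $M=\operatorname{Im}\Gamma$. The elements of $M$ have degree $r=\sum(\deg p_j-1)$.

For a $k$-dimensional subspace $\mathfrak s\subset\mathfrak p$, let $[\mathfrak s]$ be the line $\wedge^k\mathfrak s$. Let $A_k$ be the span of the $[\mathfrak s]$ with $\mathfrak s$ commutative. For $m=1$, Kostant and Wallach [KW2] proved that $M\cong A_\ell$. They used their strengthening [KW1] of Ranee Brylinski's theorem that the conjugates of a Cartan subalgebra span $A_\ell$.

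For $m=2$ the decomposition of $A_k$ is known ([P], [MP], extending [K2]). The difficulty is to decide which components survive in $M$. For symmetric $n\times n$ matrices Domokos [D] found one component for all $n$, and further components for $n=4$. Gorodski [G] pursued the question for symmetric spaces of maximal rank. We show that all components survive, for every $\theta$.

**0.2.** We now describe the components. By Theorems 8.5–8.7 in [Kc],
$$\hat{\mathfrak g}=\bigoplus_{j\in\mathbb Z}t^j\otimes\mathfrak g_{-j}\oplus\mathbb CK\oplus\mathbb Cd,\qquad d=t\,\partial_t,$$
is an affine Kac–Moody algebra. It has a Cartan subalgebra $\mathfrak h=\mathfrak t\oplus\mathbb CK\oplus\mathbb Cd$, where $\mathfrak t$ is a Cartan subalgebra of $\mathfrak g_0$, and simple roots $\alpha_i$, $i\in I$, with $\alpha_i(d)\in\mathbb Z_{\ge0}$. We call $\beta(d)$ the degree of a root $\beta$, and identify $\mathfrak p$ with the part of $\hat{\mathfrak g}$ of degree $-1$. The positive roots of degree $0$ define a Borel subgroup $B_0\subset G_0$.

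Let $\Delta_+$ be the set of positive roots, $W$ the Weyl group, and $\delta=\sum a_i\alpha_i$ the basic imaginary root. Put $N=\delta(d)$, and choose a real weight $\rho$ with all $\rho(\alpha_i^\vee)=1$. For $w\in W$ let $\Phi_w=\Delta_+\cap w(-\Delta_+)$.

Let $W_k$ be the set of $w$ of length $k$ such that all roots in $\Phi_w$ have degree $1$. For $w\in W_k$ put
$$\mathfrak a_w=\bigoplus_{\beta\in\Phi_w}\hat{\mathfrak g}_{-\beta}\subset\mathfrak p,$$
and let $V_w$ be the span of $G_0\cdot[\mathfrak a_w]$. The $\mathfrak a_w$ are exactly the $B_0$-stable commutative subspaces of dimension $k$. The $V_w$ are irreducible and pairwise inequivalent, and
$$A_k=\bigoplus_{w\in W_k}V_w. \tag{0.2}$$
See Proposition 1.1. Our first main result is

**Theorem 0.1.** *For any $\theta$ and any algebraically independent $q_1,\dots,q_k\in J$, one has $\wedge^k\mathfrak p=A_k\oplus\operatorname{Ker}\Gamma$. In particular*
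$$M\cong A_\ell=\bigoplus_{w\in W_\ell}V_w. \tag{0.3}$$
*Thus $M$ is multiplicity free, and its highest weights are the restrictions to $\mathfrak t$ of $w\rho-\rho$, $w\in W_\ell$.*

**0.3.** Theorem 0.1 comes from an exact formula. For $w\in W_k$ with reduced word $s_{i_1}\cdots s_{i_k}$, put
$$H(w)=\prod_{\gamma\in\Phi_{w^{-1}}}\rho(\gamma^\vee),\qquad c(w)=\frac{k!\,a_{i_1}\cdots a_{i_k}}{N^k\,H(w)^2}>0. \tag{0.4}$$
The product of the $a_i$ does not depend on the word, since $d-w^{-1}d=\alpha_{i_1}^\vee+\cdots+\alpha_{i_k}^\vee$. Let $P_w:A_k\to V_w$ be the projection defined by (0.2).

**Theorem 0.2.** *Suppose that $x_1,\dots,x_k\in\mathfrak g_1$ commute with one another and with each of $y_1,\dots,y_k\in\mathfrak g_{-1}$. Then for every $w\in W_k$,*
$$\bigl(P_w(x_1\wedge\cdots\wedge x_k),\,y_1\wedge\cdots\wedge y_k\bigr)=c(w)\det(x_a,y_b). \tag{0.5}$$

To our knowledge this is new for $m=1$ as well. In that case, when the $y_b$ also commute, Kumar's theorem [Ku] on the Cachazo–Douglas–Seiberg–Witten algebra implies that the left side is some multiple of the determinant. What matters here is the value of the multiple.

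It follows that $V_w$ accounts for exactly the fraction $c(w)$ of $\|D(x)\|^2$ for $x\in\mathfrak c$ (Theorem 3.1). It also follows that Brylinski's theorem holds for every grading (Theorem 3.3).

**0.4.** Suppose now that $m\le2$. The zero set of $M$ is then the set $\operatorname{Sing}\mathfrak p$ of elements whose $G_0$-orbit is not of maximal dimension ([K1], [KR]). Let $\mathcal L^r$ be the space of all homogeneous polynomials of degree $r$ vanishing on this set. Let Cas be the Casimir element of $\mathfrak g_0$ for the Killing form of $\mathfrak g$.

**Theorem 0.3.** *Let $m\le2$, and form $D$ from $p_1,\dots,p_\ell$.*

1. *Every nonzero $G^\theta$-stable subspace of $M$ has zero set $\operatorname{Sing}\mathfrak p$.*
2. *Cas is the scalar $\ell/m$ on the whole of $\mathcal L^r$.*
3. *A homogeneous polynomial $f$ of degree $r$ lies in $M$ if and only if $|f(x)|\le C\|D(x)\|$ on $\mathfrak p$ for some constant $C$.*

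For $m=1$, statement (1) is a consequence of [KW1], and the value of Cas on the subspace $M$ is in [KW2]. We do not address the question of generators for the full ideal of $\operatorname{Sing}\mathfrak p$.

## 1. Preliminaries

**1.1.** Let $\mathfrak r=\mathfrak g_0\oplus\mathbb CK\oplus\mathbb Cd$ be the degree $0$ part of $\hat{\mathfrak g}$. It is reductive, with simple roots indexed by $I_0=\{j\mid\alpha_j(d)=0\}$. Write $\mathfrak n^-\subset\hat{\mathfrak g}$ and $\mathfrak n_0^-\subset\mathfrak r$ for the spans of the negative root spaces. On $\wedge^k\mathfrak p$ the elements $K$ and $d$ act by $0$ and $-k$, so $\mathfrak r$ and $G_0$ have the same submodules there. The root $\delta$ extends to a character of $\mathfrak r$ which vanishes on $\mathfrak g_0\oplus\mathbb CK$.

Let $\mathfrak u^-$ be the part of $\hat{\mathfrak g}$ of negative degree. By Theorem 8.6 in [GL], $H_k(\mathfrak u^-)$ is the direct sum of the irreducible $\mathfrak r$-modules of highest weights $w\rho-\rho$, taken over the $w$ of length $k$ for which $\Phi_w$ has no root of degree $0$. Recall that $\rho-w\rho$ is the sum of the roots in $\Phi_w$. The deduction of (0.2) is standard; compare [MP].

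**Proposition 1.1.** *The assertions of §0.2 hold. Moreover, if $v\in W_{k-1}$, $w\in W_k$ and $V_w$ occurs in $\mathfrak p\otimes V_v$, then $w=vs_i$ for some $i\in I$.*

**Proof.** There are no $(k+1)$-chains of degree $-k$. So the degree $-k$ part of $H_k(\mathfrak u^-)$ is the space of cycles in $\wedge^k\mathfrak p$. This space contains $A_k$, and its components are indexed by $W_k$.

Let $w\in W_k$. A root which is a sum of two elements of $\Phi_w$ would lie in $\Phi_w$ and have degree $2$. Hence $\mathfrak a_w$ is commutative. If $\beta\in\Phi_w$, $j\in I_0$ and $\beta-\alpha_j$ is a root, then $\beta-\alpha_j\in\Phi_w$, since $w^{-1}\alpha_j>0$. Hence $\mathfrak a_w$ is $B_0$-stable. Thus $[\mathfrak a_w]$ is a highest weight line in $A_k$ of weight $w\rho-\rho$, which proves (0.2).

These weights are distinct and agree on $K$ and $d$, so they are distinct on $\mathfrak t$. Any $B_0$-stable commutative subspace gives a highest weight line in $A_k$, and so is one of the $\mathfrak a_w$.

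Finally, if $V_w$ occurs in $\mathfrak p\otimes V_v$, then $v\rho-w\rho$ is a root. Put $u=v^{-1}w$. Then $\gamma=\rho-u\rho$ is a positive root, and $u^{-1}\gamma=u^{-1}\rho-\rho$ is negative. So $\gamma$ belongs to $\Phi_u$ and is also the sum of its elements. Hence $u$ has length $1$. QED

**1.2.** Let $\mathfrak l$ be the centralizer of $\mathfrak c$ in $\mathfrak g$, and write $\mathfrak l=\mathfrak z\oplus\mathfrak l'$ as the sum of its center and its derived algebra. All three are graded. The maximality of $\mathfrak c$ gives $\mathfrak z_1=\mathfrak c$, and the Killing form pairs $\mathfrak c$ nonsingularly with $\mathfrak z_{-1}$.

The maximal compact subgroup of the torus $\exp\mathfrak z$ generates, together with $\theta$, a compact group of automorphisms. Embedding it in a maximal compact subgroup of $\operatorname{Aut}\mathfrak g$, we obtain a compact conjugation $\tau$ which commutes with $\theta$ and preserves $\mathfrak z$. One has $\tau\mathfrak g_j=\mathfrak g_{-j}$. Norms will refer to the Hermitian form $-(x,\tau y)$.

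**Proposition 1.2.** *The set $G_0\cdot\mathfrak l_1$ is dense in $\mathfrak p$, and $\nabla q(x)\in\mathfrak z_{-1}$ for all $x\in\mathfrak l_1$ and $q\in J$.*

**Proof.** The semisimple part of any $x'\in\mathfrak l'_1$ lies in $\mathfrak l'_1$ and commutes with $\mathfrak c$, so it is zero. An invariant takes the same value at an element and at its semisimple part [V]. Hence $q$ is constant along $\mathfrak l_1'$ on $\mathfrak l_1=\mathfrak c\oplus\mathfrak l_1'$.

For generic $x\in\mathfrak l_1$ the operator $\operatorname{ad}x$ is invertible on $\mathfrak l^\perp$, so that $[\mathfrak g_0,x]\supset(\mathfrak l^\perp)_1$. This gives the density. It also shows that $\nabla q(x)$ is orthogonal to $\mathfrak l'_1\oplus(\mathfrak l^\perp)_1$, that is, $\nabla q(x)\in\mathfrak z_{-1}$. Continuity extends this to all of $\mathfrak l_1$. QED

## 2. The hook formula

We will prove Theorem 0.2 by induction on $k$. The main task is to find an invariant element of $\mathfrak r\otimes\operatorname{End}V_v$ which acts by a known nonzero scalar on one of the modules $V_{vs_i}\subset\mathfrak p\otimes V_v$, and by zero on the others.

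**2.1.** For $\nu\in\mathfrak h^*$ and $n=\nu(\alpha_i^\vee)$, define an operator on $\mathfrak h$ by
$$R_i(\nu)h=\frac{n\,s_ih-h}{n-1}=h-\frac n{n-1}\,\alpha_i(h)\,\alpha_i^\vee. \tag{2.1}$$
These are the operators of the dynamical Weyl group of Etingof and Varchenko [EV] on the zero weight space of the adjoint representation. They satisfy the braid relations. That is, there are rational $\operatorname{End}\mathfrak h$-valued functions $R_w(\nu)$, $w\in W$, with $R_1=1$, $R_{s_i}=R_i$ and
$$R_{uv}(\nu)=R_u(v\nu)R_v(\nu). \tag{2.2}$$
When $R_w(\nu)$ is factored along a reduced word, the values of $n$ which occur are the $\nu(\gamma^\vee)$, $\gamma\in\Phi_{w^{-1}}$. For its inverse $R_{w^{-1}}(w\nu)$ they are the negatives of these, so the inverse is regular at $\nu=\rho$. Note also that $\delta\circ R_w(\nu)=\delta$.

Let $\Pi_i$ be the hyperplane $\nu(\alpha_i^\vee)=1$. Identities on a hyperplane are understood as identities of rational functions.

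**Lemma 2.1.** *If $u\alpha_i=\alpha_j$, then on $\Pi_i$*
$$\alpha_j\circ R_u(\nu)=\kappa_u(\nu)\,\alpha_i,\qquad\text{where}\quad \kappa_u(\nu)=\prod_{\gamma\in\Phi_{u^{-1}}}\nu(\gamma^\vee)^{\gamma(\alpha_i^\vee)}. \tag{2.3}$$

**Proof.** Let $u\ne1$ and choose $i'$ with $u\alpha_{i'}<0$. Write $u=u'u''$, where $u''\in\langle s_i,s_{i'}\rangle$ and $u'$ is shortest in its coset. Then $u''\ne1$. Also $u''\alpha_i$ is simple, because $u'$ carries $\alpha_i$ and $\alpha_{i'}$ to positive roots. Formula (2.3) is multiplicative for this factorization, so by induction we may assume $u=u''$. The element $us_i=s_ju$ then has reduced words ending in $s_i$ and in $s_{i'}$. Hence the dihedral group is finite and $us_i$ is its longest element.

Let $n_1,\dots,n_L$ be the values of $n$ in $R_u(\nu)$, in the order in which the factors act. Write $\{j,j'\}=\{i,i'\}$, noting that $j=i$ exactly when $L$ is odd. Identify $\mathfrak h$ with $\mathfrak h^*$ by the invariant form, and pass to the plane $\mathfrak h/(\operatorname{Ker}\alpha_i\cap\operatorname{Ker}\alpha_{i'})$. Use the coordinates $(\alpha_i^\vee,\alpha_{i'}^\vee)$ on the source and $(\alpha_j^\vee,\alpha_{j'}^\vee)$ on the target. The matrix of $R_u(\nu)$ then has determinant $-\prod_a(n_a+1)/(n_a-1)$.

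By (2.1) one has $R_u(\nu)(\nu-\rho)=u\nu-\rho$. So the matrix sends $(0,n_1-1)$ to $(0,-n_L-1)$. It is therefore triangular, and it multiplies the first coordinate by
$$\prod_{a=1}^{L-1}\frac{n_a+1}{n_{a+1}-1}. \tag{2.4}$$
Since $\alpha_i$ and $\alpha_j$ have the same length, it remains to see that (2.4) equals $\kappa_u(\nu)$. With $b=n_1$, the possibilities are as follows.

| Type | $n_1,\dots,n_L$ | exponents $\gamma(\alpha_i^\vee)$ |
|---|---|---|
| $A_1\times A_1$ | $b$ | $0$ |
| $A_2$ | $b,\ b+1$ | $-1,1$ |
| $B_2$ | $b,\ b+1,\ b+2$ | $-1,0,1$ |
| $B_2$ | $b,\ 2b+1,\ b+1$ | $-2,0,2$ |
| $G_2$ | $b,\ b+1,\ 2b+3,\ b+2,\ b+3$ | $-1,-1,0,1,1$ |
| $G_2$ | $b,\ 3b+1,\ 2b+1,\ 3b+2,\ b+1$ | $-3,-1,0,1,3$ |

In each row the two products agree. QED

**Lemma 2.2.** *Let $\beta=v\alpha_i$ have degree $1$. On the hyperplane $\lambda(\beta^\vee)=1$ one has*
$$\alpha_i\bigl(R_{v^{-1}}(\lambda)d\bigr)=\prod_{\varphi\in\Phi_v}\chi(\varphi)^{\varphi(d)},\qquad\text{where}\quad \chi(\varphi)=\frac{\lambda(\varphi^\vee)}{\lambda(s_\beta\varphi^\vee)}. \tag{2.5}$$
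*In particular, if $v\in W_{k-1}$ and $vs_i\in W_k$, then*
$$\alpha_i\bigl(R_{v^{-1}}(v\rho)d\bigr)=H(v)/H(vs_i). \tag{2.6}$$

**Proof.** We first treat one pair $(v,i)$ for each $\beta$. Given any positive real root $\beta$, call $h\in\mathfrak h$ admissible if $\beta(h)=1$ and the simple roots in the support of $\beta$ take values in $\mathbb Z_{\ge0}$ on $h$. By induction on the height of $\beta$ we construct $(v,i)$ with $v\alpha_i=\beta$ such that:

- $v$ involves only simple roots in the support of $\beta$;
- $(\varphi,\beta)>0$ for all $\varphi\in\Phi_v$;
- (2.5) holds with any admissible $h$ in place of $d$.

If $\beta$ is simple, take $v=1$. Otherwise choose $j$ with $\beta(\alpha_j^\vee)>0$, let $(v',i)$ be the pair for $\beta'=s_j\beta$, and put $v=s_jv'$. Since $(\alpha_j,\beta')<0$, one has $\Phi_v=\{\alpha_j\}\cup s_j\Phi_{v'}$, and the first two properties follow. For the third, put $F=\alpha_i\circ R_{v'^{-1}}(s_j\lambda)$. It suffices to show that $s_jh$ is admissible for $\beta'$ and that
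$$F(R_j(\lambda)h)=\chi(\alpha_j)^{\alpha_j(h)}F(s_jh).$$

This is clear if $\alpha_j(h)=0$. If not, then $\alpha_j(h)=1$, the coefficient of $\alpha_j$ in $\beta$ is $1$, and the other simple roots in the support vanish on $h$. Hence $\beta'=\beta-\alpha_j$, and $s_jh=h-\alpha_j^\vee$ is admissible for $\beta'$. Also $F(h)=0$, because $F$ is a combination of the simple roots in the support of $\beta'$. With $n=\lambda(\alpha_j^\vee)$ one has $\chi(\alpha_j)=n/(n-1)$, so the required equality follows from (2.1).

Next let $v\alpha_i=v'\alpha_j=\beta$ be any two representations of a root of degree $1$. Put $u=v'^{-1}v$. On passing from $v$ to $v'$, the left side of (2.5) is multiplied by $\kappa_u(v^{-1}\lambda)$, by (2.2) and (2.3).

The right side is the product of $\chi(\varphi)^{\max(0,-\varphi(d))}$ over the real roots $\varphi\in v\Delta_+$. One obtains $v'\Delta_+$ from $v\Delta_+$ by changing the signs of the roots in $\Psi=v\Phi_{u^{-1}}$. This set is stable under $s_\beta$, since $us_i=s_ju$. So the right side is multiplied by
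$$\prod_{\varphi\in\Psi}\chi(\varphi)^{\varphi(d)}=\prod_{\varphi\in\Psi}\lambda(\varphi^\vee)^{(\varphi-s_\beta\varphi)(d)}=\prod_{\varphi\in\Psi}\lambda(\varphi^\vee)^{\varphi(\beta^\vee)}=\kappa_u(v^{-1}\lambda).$$
This proves (2.5) in general. For (2.6), take $\lambda=v\rho$ and use $\Phi_{(vs_i)^{-1}}=\{\alpha_i\}\cup s_i\Phi_{v^{-1}}$. QED

**Lemma 2.3.** *Let $v\in W_{k-1}$ and $vs_i\in W_k$. There is $h\in\mathfrak h$ such that*

1. *$\alpha_j(R_{v^{-1}}(v\rho)h)=\delta_{ij}$ for all $j\in I$;*
2. *$\delta(h)=a_i$;*
3. *$\alpha_j(h)=0$ whenever $j\in I_0$ and $(v\rho-\rho)(\alpha_j^\vee)=0$.*

**Proof.** Choose $\omega\in\mathfrak h$ with $\alpha_j(\omega)=\delta_{ij}$. The only possible polar divisors of $R_v(\nu)\omega$ through $\rho$ are the $\Pi_j$ with $v\alpha_j<0$. For such $j$ one has $j\ne i$, so that $R_v(\nu)\omega=R_{vs_j}(s_j\nu)\omega$. The right side has no pole along $\Pi_j$. Hence $R_v(\nu)\omega$ is regular at $\rho$. Its value $h$ there satisfies (1) and (2).

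In (3), the coroot $v^{-1}\alpha_j^\vee$ has height $1$, so $\alpha_j=v\alpha_{j'}$ for some $j'$. Comparing degrees gives $j'\ne i$. By Lemma 2.1, $\alpha_j(R_v(\nu)\omega)$ vanishes on $\Pi_{j'}$, and therefore at $\rho$. QED

**2.2.** Let $Z(\lambda)$ be the Verma module of $\hat{\mathfrak g}$ with highest weight $\lambda-\rho$. A vector is called singular if the positive root spaces annihilate it. The element $\sigma$ below is a Shapovalov element [S], and the rank one computation in the proof is the one which defines (2.1) in [EV].

**Lemma 2.4.** *Let $\beta=v\alpha_i>0$. Let $\nu\in\Pi_i$ be such that the $\nu(\alpha_j^\vee)$, $j\ne i$, are sufficiently large integers. Then there is $\sigma\in U(\mathfrak n^-)$ of weight $-\beta$ which carries the generator of $Z(v\nu)$ to a singular vector, and such that for $h\in\mathfrak h$*
$$\operatorname{ad}(\sigma)h=0\iff\alpha_i\bigl(R_{v^{-1}}(v\nu)h\bigr)=0. \tag{2.7}$$

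**Proof.** If $v=1$, take for $\sigma$ the Chevalley generator $f_i$. Otherwise write $v=s_jv'$ with $v'$ shorter, and let $\sigma'$ be the element for the positive root $\beta'=v'\alpha_i$. Put $e=e_j$, $f=f_j$, $n=(v'\nu)(\alpha_j^\vee)$ and $n'=n-\beta'(\alpha_j^\vee)$. The integer $n$ is large, since $v'^{-1}\alpha_j$ is a positive root other than $\alpha_i$.

Let $z$ generate $Z(v'\nu)$. Then $f^nz$ generates a copy of $Z(v\nu)$, and $f$ is locally nilpotent on the quotient. The singular vector $\sigma'z$ has weight $n'-1$ for $\alpha_j^\vee$. So $f^{n'}\sigma'z$ is singular and vanishes in the quotient. We may therefore define $\sigma$ by
$$\sigma f^n=f^{n'}\sigma'.$$

Let $\mathfrak q=\mathfrak n^-\oplus\mathfrak h\oplus\mathbb Ce$. Regard $\mathbb C[f]z$ as the $\mathfrak q$-module of coinvariants of $Z(v'\nu)$ under the nilradical of $\mathfrak q$. Consider the $\mathfrak q$-modules
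$$Y=\mathbb C[f]z\otimes\hat{\mathfrak g}\ \supset\ Y'=\mathbb C[f]f^nz\otimes\hat{\mathfrak g}.$$
The coefficient of $z$ on $Y$, and the coefficient of $f^nz$ on $Y'$, are $\mathfrak n^-$-maps to $\hat{\mathfrak g}$. Call them the leading coefficients.

A nonzero vector of $Y'$ killed by $e$ has nonzero leading coefficient, because $\mathbb C[f]f^nz$ is an irreducible $\mathfrak{sl}_2$-module. The same holds in $Y$ for vectors of weight $v'\nu-\rho-\beta'$. Indeed, the powers of $f$ occurring in such a vector are bounded by the length of a root string, and so are less than $n$.

For $h\in\mathfrak h$ the vector
$$y=z\otimes h+\frac{\alpha_j(h)}{n-1}\,fz\otimes e$$
is killed by $e$. Direct expansion shows that $f^ny$ lies in $Y'$ and has leading coefficient $R_j(v'\nu)h$. Since $z\mapsto y$ extends to a $\mathfrak q$-map $Z(v'\nu)\to Y$, both $\sigma'y$ and $f^{n'}\sigma'y=\sigma f^ny$ are killed by $e$. As $f$ is injective on $Y$, we get
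$$\operatorname{ad}(\sigma')h=0\iff\sigma'y=0\iff\sigma f^ny=0\iff\operatorname{ad}(\sigma)R_j(v'\nu)h=0.$$
Now (2.7) follows by induction from (2.2). QED

Let $V$ be an irreducible finite-dimensional $\mathfrak r$-module with highest weight $\mu$ and highest weight vector $z$. Let $z^*$ be the weight vector of $V^*$ with $\langle z^*,z\rangle=1$. An invariant element $Q=\sum_c\xi_c\otimes Q_c$ of $\mathfrak r\otimes\operatorname{End}V$ acts on $\mathfrak p\otimes V$ and commutes with $\mathfrak r$. Put
$$h(Q)=\sum_c\langle z^*,Q_cz\rangle\,\xi_c\in\mathfrak h.$$
By the tensor product theorem of [PRV], an element $h\in\mathfrak h$ is of the form $h(Q)$ exactly when $(\operatorname{ad}e_j)^{\mu(\alpha_j^\vee)+1}h=0$ for all $j\in I_0$. For $V=V_v$ this is condition (3) of Lemma 2.3.

**Proposition 2.5.** *Let $v\in W_{k-1}$ and $w=vs_j\in W_k$. An invariant element $Q\in\mathfrak r\otimes\operatorname{End}V_v$ acts on the $V_w$-isotypic part of $\mathfrak p\otimes V_v$ by the scalar*
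$$-\frac{H(w)}{H(v)}\,\alpha_j\bigl(R_{v^{-1}}(v\rho)\,h(Q)\bigr). \tag{2.8}$$

**Proof.** Put $\beta=v\alpha_j$. By complete reducibility, $Q$ lifts to an invariant element of $\mathfrak r\otimes U(\mathfrak r)$. It then acts on $\mathfrak p\otimes V(\mu)$ for every irreducible finite-dimensional $\mathfrak r$-module $V(\mu)$, and $h(Q)$ becomes a polynomial function $h(\mu)$ of the highest weight.

The $\mathfrak n_0^-$-coinvariants of the tensor product of $\mathfrak p$ with the $\mathfrak r$-Verma module of highest weight $\mu$ are identified with $\mathfrak p$. On the line $\hat{\mathfrak g}_{-\beta}$ in this space, $Q$ acts by a polynomial $\phi(\mu)$. The coinvariants of $\mathfrak p\otimes V(\mu)$ are a quotient of these, and the space of highest weight vectors maps isomorphically onto them. So $Q$ acts by $\phi(\mu)$ on every highest weight vector of weight $\mu-\beta$ in $\mathfrak p\otimes V(\mu)$.

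Take $\mu=v\nu-\rho$, with $\nu\in\Pi_j$ and $\sigma$ as in Lemma 2.4. This $\mu$ is dominant integral for $\mathfrak r$, since $\Phi_v$ has no root of degree $0$. As $\beta$ has degree $1$, we may write $\sigma=\sum_{a\ge0}y_an_a$. Here $y_a\in\mathfrak p$, $n_0=1$, and the other $n_a$ lie in the augmentation ideal of $U(\mathfrak n_0^-)$.

The part of $Z(v\nu)$ one degree below the top is $\mathfrak p$ tensored with an $\mathfrak r$-Verma module. Hence
$$s=\sum_ay_a\otimes n_az\in\mathfrak p\otimes V(\mu)$$
is killed by the positive root spaces of $\mathfrak r$, and $Qs=\phi(\mu)s$.

Apply $1\otimes z^*$ to this equation. On $s$ it gives $y_0=\operatorname{ad}(\sigma)d$. The map $z'\mapsto\sum_c\langle z^*,Q_cz'\rangle\xi_c$ from $V(\mu)$ to $\mathfrak r$ commutes with $\mathfrak n_0^-$. So on $Qs$ we get
$$\sum_a[\operatorname{ad}(n_a)h(\mu),y_a]=-\operatorname{ad}(\sigma)h(\mu).$$
Thus $\operatorname{ad}(\sigma)$ kills $\phi(\mu)d+h(\mu)$, and (2.7) yields
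$$\alpha_j\bigl(R_{v^{-1}}(v\nu)(\phi(\mu)d+h(\mu))\bigr)=0.$$
The $\nu$ considered are Zariski dense in $\Pi_j$, and the left side is regular at $\rho$. So the equation holds at $\nu=\rho$, where (2.6) gives (2.8). QED

**2.3. Proof of Theorem 0.2.** The case $k=0$ is trivial. Let $k\ge1$, and write $x$ and $y$ for the two exterior products in (0.5). A subscript $(a)$ indicates that the $a$-th factor is omitted. Let $\eta:A_k\to\mathfrak p\otimes A_{k-1}$ be the $\mathfrak r$-map given on commutative decomposable elements by
$$\eta x=\sum_a(-1)^{a-1}x_a\otimes x_{(a)}.$$
Let $\varepsilon$ denote exterior multiplication, so that $\varepsilon\eta=k$. For $v\in W_{k-1}$ put
$$T(v,w)=\bigl(\varepsilon(1\otimes P_v)\eta P_wx,\ y\bigr).$$
By Proposition 1.1,
$$k\,(P_wx,y)=\sum_{i:\,w\alpha_i<0}T(ws_i,w). \tag{2.9}$$

Fix such an $i$ and put $v=ws_i\in W_{k-1}$. Choose an invariant $Q\in\mathfrak r\otimes\operatorname{End}V_v$ for which $h(Q)$ is the element of Lemma 2.3. We compute
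$$E=\bigl(\varepsilon Q(1\otimes P_v)\eta x,\ y\bigr)$$
in two ways. First decompose $x$ by (0.2). By Proposition 1.1 only the components $V_{vs_j}$ contribute, and by Proposition 2.5 those with $j\ne i$ are killed by $Q$. Hence
$$E=-\frac{H(w)}{H(v)}\,T(v,w). \tag{2.10}$$
On the other hand,
$$E=\sum_{a,b}(-1)^{a+b}\sum_c([\xi_c,x_a],y_b)\,(Q_cP_vx_{(a)},y_{(b)}).$$
Since $[x_a,y_b]=0$ in $\mathfrak g$, one has
$$([\xi,x_a],y_b)=-\frac{\delta(\xi)}N\,(x_a,y_b)\qquad\text{for all }\xi\in\mathfrak r.$$
The operator $\sum_c\delta(\xi_c)Q_c$ commutes with $\mathfrak r$, so it is the scalar $\delta(h(Q))=a_i$. By induction, $(P_vx_{(a)},y_{(b)})=c(v)(x_{(a)},y_{(b)})$. Cofactor expansion now gives
$$E=-\frac{a_i}N\,c(v)\,k\,(x,y). \tag{2.11}$$
Combining (2.9), (2.10) and (2.11), we find
$$(P_wx,y)=(x,y)\sum_{i:\,w\alpha_i<0}\frac{a_i}N\,\frac{H(ws_i)}{H(w)}\,c(ws_i)=c(w)\,(x,y)\cdot\frac1k\sum_{i:\,w\alpha_i<0}\frac{H(w)}{H(ws_i)}.$$

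It remains to see that the last sum is $k$. The condition $w\in W_k$ says that $w^{-1}$ is $d$-minuscule in the Weyl group of the dual root system. Peterson's hook formula, proved for all Kac–Moody Weyl groups in [N], states that such an element has $k!/H(w)$ reduced words. Sorting the reduced words of $w$ by their last letter gives
$$\frac{k!}{H(w)}=\sum_{i:\,w\alpha_i<0}\frac{(k-1)!}{H(ws_i)},$$
as required. QED

## 3. The structure of $M$

**3.1. Proof of Theorem 0.1.** By Proposition 1.2, every $D(x)$ lies in the span of the exterior powers of the $k$-dimensional commutative subspaces of $\mathfrak g_{-1}$. This span is $\tau A_k$. Hence $\dim\operatorname{Im}\Gamma\le\dim A_k$.

Since the $q_b$ are algebraically independent, there is $x\in\mathfrak l_1$ with $D(x)\ne0$. The vectors $y_b=\nabla q_b(x)$ lie in $\mathfrak z_{-1}$, so we may choose $x_a\in\mathfrak c$ with $(x_a,y_b)=\delta_{ab}$. Theorem 0.2 gives
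$$\Gamma\bigl(P_w(x_1\wedge\cdots\wedge x_k)\bigr)(x)=c(w)\ne0$$
for every $w\in W_k$. As $A_k$ is multiplicity free, $\Gamma$ is injective on $A_k$. The dimension bound completes the proof. QED

**Theorem 3.1.** *Let $w\in W_k$, and let $u$ run through an orthonormal basis of $V_w$. Then for all $x\in\mathfrak c$,*
$$\sum_u|\Gamma(u)(x)|^2=c(w)\,\|D(x)\|^2. \tag{3.1}$$

**Proof.** Put $y_a=\nabla q_a(x)\in\mathfrak z_{-1}$ and $x_a=-\tau y_a\in\mathfrak c$, and let $X=x_1\wedge\cdots\wedge x_k$. Then $\Gamma(u)(x)$ is the Hermitian product of $u$ with $X$. The sum (0.2) is orthogonal, because its terms are inequivalent under the compact form of $G_0$. So the left side of (3.1) is $\|P_wX\|^2=(P_wX,D(x))$. Now apply (0.5). QED

For $m\le2$, conjugation by the compact form of $G_0$ extends (3.1) to the real form $\{x\in\mathfrak p\mid\tau x=-x\}$. For real basic invariants, $\|D(x)\|^2$ is there the discriminant $\det(\nabla p_a,\nabla p_b)$. Thus each component of $M$ expresses the discriminant as a sum of squares, with the explicit constant $c(w)$.

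**Remark 3.2.** Here are three examples.

(a) Let $\mathfrak g=\mathfrak{sl}_n$ and $m=1$. The set $W_{n-1}$ is indexed by the partitions of $n-1$, and $H(w)$ is the product of the hook lengths. So $c$ is the Plancherel measure of the symmetric group on $n-1$ letters.

(b) Let $\mathfrak p$ be the space of traceless symmetric $4\times4$ matrices. Then $M$ has three components, of dimensions $25,7,7$. The values of $c$ are $\frac23,\frac16,\frac16$.

(c) Let $\mathfrak p=\wedge^3\mathbb C^9$, which comes from $E_8$ with $m=3$ and $\ell=4$. Then $M$ has three components, with highest weights given by the partitions $(4,4,1^4)$, $(4,3,2,2,1)$ and $(3^4)$. The values of $c$ are $\frac5{27},\frac{20}{27},\frac2{27}$.

**3.2.** Every $\mathfrak h$-weight $\mu$ of $A_k$ satisfies $|\mu+\rho|^2\le|\rho|^2$, with equality only on the highest weight lines. For $w\in W_k$, the vector $\mu+\rho-w\rho$ lies in the root lattice and has degree $0$. It therefore has positive norm unless it vanishes. Hence $(\mu+\rho,w\rho)<|\rho|^2$ unless $\mu=w\rho-\rho$. Let $h_w$ be the $\mathfrak t$-component of the element of $\mathfrak h$ dual to $w\rho$. We have shown that
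$$[\mathfrak a_w]\ \text{is the eigenspace of the largest eigenvalue of }h_w\text{ on }A_k. \tag{3.2}$$

**Theorem 3.3.** *Let $\mathfrak s$ be any $k$-dimensional subspace of $\mathfrak c$. Then $G_0\cdot[\mathfrak s]$ spans $A_k$. The closure of $G_0\cdot\mathfrak s$ in the Grassmannian contains every $B_0$-stable commutative subspace of $\mathfrak p$ of dimension $k$.*

**Proof.** Theorem 0.2 shows that $P_w[\mathfrak s]\ne0$ for all $w\in W_k$, which gives the first statement. Given $w$, we may then choose $g\in G_0$ such that $g[\mathfrak s]$ has a nonzero component along $[\mathfrak a_w]$. By (3.2), $\exp(th_w)\,g\,\mathfrak s\to\mathfrak a_w$ as $t\to+\infty$. QED

For $m=2$ and $k=\ell$, this determines the closed orbits in the variety of reductions studied in [L].

**3.3.** Assume from now on that $m\le2$, so that $\mathfrak g_{-1}=\mathfrak p$. We use the following facts from [K1] and [KR].

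- The set $G_0\cdot\mathfrak c$ is dense in $\mathfrak p$, and $\mathfrak c\cap\operatorname{Sing}\mathfrak p$ is the union of the $r$ walls of the little Weyl group.
- The ideal of the nilpotent cone in $\mathfrak p$ is $(p_1,\dots,p_\ell)$.
- If $x\notin\operatorname{Sing}\mathfrak p$, the closure of $\mathbb C^\times G^\theta\cdot x$ contains the nilpotent cone.

Let $\pi$ be the product of linear forms defining the walls. By the usual formula for the Jacobian of a reflection group, $D(x)=\pi(x)\,y$ for $x\in\mathfrak c$, where $0\ne y\in[\mathfrak c]$. Define a linear functional $e$ on $\mathcal L^r$ by $f|\mathfrak c=e(f)\,\pi$. The $G_0$-translates of $e$ span the dual of $\mathcal L^r$.

**Proof of Theorem 0.3.** (1) A $G^\theta$-stable subspace of $M$ which vanishes at a point outside $\operatorname{Sing}\mathfrak p$ lies in $(p_1,\dots,p_\ell)$. So it suffices to show that no $\Gamma(V_w)$ lies in this ideal.

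If one did, complete reducibility would give $\Gamma|V_w=\sum p_j\Gamma_j$, where the $\Gamma_j$ are $G_0$-maps into polynomials of degree less than $r$. Put $u=P_wy$. Each $\Gamma_j(u)|\mathfrak c$ is skew for the little Weyl group. It is therefore divisible by $\pi$, and hence zero. But $\Gamma(u)|\mathfrak c=c(w)(y,y)\,\pi\ne0$ by Theorem 0.2, a contradiction.

(2) Let $\mathfrak m$ be the centralizer of $\mathfrak c$ in $\mathfrak g_0$; it annihilates $e$. For a wall $F$, let $\mathfrak k_F$ be the orthogonal complement of $\mathfrak m$ in the centralizer of $F$ in $\mathfrak g_0$. Then $\mathfrak g_0$ is the orthogonal sum of $\mathfrak m$ and the $\mathfrak k_F$. Accordingly $\mathrm{Cas}=\mathrm{Cas}_{\mathfrak m}+\sum_F\mathrm{Cas}_F$.

Let $0\ne x_F\in\mathfrak c$ be orthogonal to $F$. The restricted root decomposition gives
$$\mathrm{Cas}_F\,x_F=\frac1m\sum_\alpha(\alpha,\alpha)\,x_F, \tag{3.3}$$
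where $\alpha$ runs, with multiplicity, over the weights of $\mathfrak c$ in $\mathfrak g$ which vanish on $F$.

Choose $x\in F$ on no other wall. The map $\mathfrak p\to(\mathcal L^r)^*$ sending $u$ to $f\mapsto\partial_uf(x)$ commutes with $\mathfrak k_F$. It carries $x_F$ to a nonzero multiple of $e$. So (3.3) holds with $e$ in place of $x_F$. The sum of $(\alpha,\alpha)$ over all weights of $\mathfrak c$ in $\mathfrak g$ is $\ell$, by the definition of the Killing form. Hence $\mathrm{Cas}\,e=(\ell/m)\,e$, which proves (2).

(3) The polynomials satisfying the bound form a $G_0$-module lying between $M$ and $\mathcal L^r$. Let $f$ be a highest weight vector in this module, of $\mathfrak t$-weight $\lambda$. We must show that $f\in M$.

Let $u$ run through a weight basis of $A_\ell$, with weights $\mu_u$. By Theorem 0.1 the pairing is nonsingular on $A_\ell$. Evaluating the bound on $g\mathfrak c$ therefore gives
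$$|e(g^{-1}f)|\le C'\sum_u|(u,gy)|\qquad\text{for all }g\in G_0.$$
Replace $g$ by $\exp(-th)g$, where $t>0$ and the weights are real on $h\in\mathfrak t$. We obtain
$$|e(g^{-1}f)|\le C'\sum_u\exp\bigl(t(\mu_u-\lambda)(h)\bigr)\,|(u,gy)|. \tag{3.4}$$
The left side is nonzero for some $g$. Letting $t\to\infty$, we see that $\lambda$ lies in the convex hull of the $\mu_u$.

Let $\rho_0$ be half the sum of the positive roots of $\mathfrak g_0$. By (2) and (0.3), one has $|\mu_u+\rho_0|\le|\lambda+\rho_0|$, with equality only for the highest weights of $A_\ell$. Strict convexity now forces $\lambda$ to be the highest weight of some $V_w$.

Take $h=h_w$ in (3.4) and let $t\to\infty$. By (3.2) we get $|e(g^{-1}f)|\le C'|(u_w,gy)|$, where $u_w$ is the basis vector in $[\mathfrak a_w]$. Thus $|f|\le C'|\Gamma(u_w)|$ on $G_0\cdot\mathfrak c$, and hence on $\mathfrak p$. A bounded rational function on $\mathfrak p$ is constant, so $f\in\mathbb C\,\Gamma(u_w)\subset M$. QED

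**Remark 3.4.** Statement (1) does not extend to all $m$. For the Coxeter automorphism of $E_8$, the group $G^\theta$ is a torus, $\ell=1$, and $p_1=\prod x_i^{a_i}$ in weight coordinates, with $a_0=1$. For $i\ne0$ the component $\mathbb C\,\partial_ip_1$ vanishes on the hyperplane $x_0=0$, while $\partial_0p_1$ does not.
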